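\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\ave}{ave}

\title{Asymptotically Optimal Constants in Normal Approximation\\ for Hoeffding's Combinatorial Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use Stein's method and zero-bias coupling to find the asymptotically optimal constants in Bolthausen's Berry--Esseen theorem for Hoeffding's statistic and in its Wasserstein version. For every array with Lyapunov ratio $L$, the Kolmogorov distance to the normal law is at most $\sqrt{2/\pi}\,L+O(L^{5/4})$ and the Wasserstein distance is at most $L+O(L^{5/4})$. Neither leading constant can be lowered. We also find the corresponding constants for sampling without replacement and for the mean central limit theorem for independent summands.
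\end{abstract}

\noindent\textit{MSC:} Primary 60F05; secondary 60C05, 60E15.\\
\textit{Keywords:} Stein's method, normal approximation, combinatorial central limit theorem, Berry--Esseen constant.

\section{Introduction}

In \cite{Hoeffding}, Hoeffding proved a central limit theorem for the statistic
\[
W=\sum_{i=1}^n a_{i\tau(i)},
\]
where $(a_{ik})$ is a real $n\times n$ array and $\tau$ is a uniform random permutation of $\{1,\dots,n\}$. Linear rank statistics and sums of simple random samples have this form. After centering and scaling, we may assume that
\begin{equation}\label{norm}
\sum_{k}a_{ik}=0\ \text{ for all } i,\qquad \sum_{i}a_{ik}=0\ \text{ for all } k,\qquad \sum_{i,k}a_{ik}^2=n-1,
\end{equation}
so that $\E W=0$ and $\E W^2=1$. The Lyapunov ratio of the array is
\[
L=\frac1n\sum_{i,k}|a_{ik}|^3 .
\]
For a standard normal variable $Z$, the Kolmogorov and Wasserstein distances are
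\[
\dK(W,Z)=\sup_{z}|\P(W\le z)-\P(Z\le z)|,\qquad
\dW(W,Z)=\sup_{h\ 1\text{-Lipschitz}}|\E h(W)-\E h(Z)|.
\]

Bolthausen \cite{Bolthausen} proved that $\dK(W,Z)\le CL$ with an absolute constant $C$. Chen and Fang \cite{ChenFang} obtained the value $451$, and Th\`anh \cite{Thanh} the value $90$. Roos \cite{Roos} gave another explicit version by means of characteristic functions. Goldstein \cite{G07} proved the same inequality for $\dW$ with the constant $16+O(1/n)$.

We ask what the true constants are when the approximation is good. These are the numbers
\[
c_{\mathrm K}=\lim_{\delta\downarrow0}\ \sup_{L\le\delta}\frac{\dK(W,Z)}{L},\qquad
c_{\mathrm W}=\lim_{\delta\downarrow0}\ \sup_{L\le\delta}\frac{\dW(W,Z)}{L},
\]
where the suprema run over all $n$ and all arrays satisfying \eqref{norm}.

For independent summands, the question for $\dK$ goes back to Kolmogorov \cite{Kolmogorov}. Esseen \cite{Esseen} found the lower bound $(3+\sqrt{10})/(6\sqrt{2\pi})$, and Chistyakov \cite{Chistyakov} proved that this is the answer. Shevtsova \cite{Shevtsova} improved the remainder, and He and Cheng \cite{HeCheng} recently removed it for large i.i.d.\ samples. These proofs use the product form of the characteristic function, which is lost for $W$.

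Much less is known for permutations. Edgeworth expansions such as those of Schneller \cite{Schneller} require smoothness conditions on the array. Mattner and Schulz \cite{MS} computed $\dK$ for symmetric hypergeometric laws, and their result gives $c_{\mathrm K}\ge\sqrt{2/\pi}$. They also raised the problem of the constant in H\"oglund's theorem \cite{Hoglund} on sampling without replacement, and suggested that the best bounds might be close to those for sampling with replacement. As far as we know, the best estimates so far were $0.797\le c_{\mathrm K}\le90$ and $c_{\mathrm W}\le16$.

In this paper, we show that
\[
c_{\mathrm K}=\sqrt{2/\pi}\qquad\text{and}\qquad c_{\mathrm W}=1 .
\]
The extremal array has no skewness, in contrast to Esseen's extremal law. We also determine the asymptotically optimal constant in H\"oglund's theorem for every sampling fraction. Its supremum over all fractions is Esseen's constant, in agreement with the suggestion in \cite{MS}. Finally, we show that the constant $1$ of Goldstein \cite{G10} and Tyurin \cite{Tyurin} in the Wasserstein bound for independent summands can be replaced by $1/2+o(1)$ as the Lyapunov ratio tends to zero. Zolotarev \cite{Zolotarev} had found the value $1/2$ for i.i.d.\ summands whose law does not change with the sample size.

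Our starting point is an idea of Chen and Th\`anh \cite{CT}. They studied the ground state of a many-interacting-worlds oscillator, whose zero-biased law is uniform between consecutive atoms. Writing the Stein equation as $f'=h-\E h(Z)+wf$, they compared the law with its zero-biased law directly on the term $h$, and estimated the term $wf$ separately. For the sawtooth function of McKeague and Levin \cite{ML}, they showed that the second contribution has smaller order than the first. We apply this splitting between the values of $W$ before and after a random transposition. The term $h$ then gives the effect of discreteness with its exact constant, and what remains is a skewness term. A sharp moment inequality for doubly centered arrays controls the sum of the two.

\begin{rem}\rm
We do not determine the best constants for which $\dK\le CL$ and $\dW\le CL$ hold for all $L$. That problem remains open. We have not computed the constants in our remainder terms, and we do not claim that their exponents are optimal.
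\end{rem}

We write $\Phi$ and $\varphi$ for the distribution function and the density of $Z$. The letter $C$ stands for absolute constants, not necessarily equal, and $O(x)$ is a quantity of modulus at most $Cx$.

Section 2 recalls the zero-bias coupling and states the results. Sections 3 and 4 treat the Kolmogorov and the Wasserstein distance, respectively. The Appendix contains the proofs of the technical lemmas and of the corollaries.

\section{Main results}

We use the theorems of Bolthausen \cite{Bolthausen} and Goldstein \cite{G07} as a priori estimates.

\begin{lem}\label{known}
For every array satisfying \eqref{norm}, $\dK(W,Z)\le CL$ and $\dW(W,Z)\le CL$.
\end{lem}

The next construction is due to Goldstein and Reinert \cite{GR} and Goldstein \cite{G05}. Let $(I,J)$ be a uniform pair of distinct indices and let $U$ be uniform on $[0,1]$, with $\tau$, $(I,J)$ and $U$ independent. Put
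\[
S=a_{I\tau(I)}+a_{J\tau(J)},\qquad S'=a_{I\tau(J)}+a_{J\tau(I)},\qquad T=W-S,
\]
\[
W'=T+S',\qquad B=S-S'=W-W',\qquad Y=S'+UB,\qquad m=\frac{n-1}{4}.
\]
Replacing $\tau$ by $\tau'=\tau\circ(I\,J)$ preserves the law of $(\tau,I,J)$, fixes $T$, and interchanges $S$ and $S'$. We call this property exchangeability. By \eqref{norm}, $W=2m\,\E(B\mid\tau)$. Hence, for absolutely continuous $f$,
\begin{equation}\label{zero}
\E Wf(W)=m\,\E B\{f(W)-f(W')\}=m\,\E B^2f'(T+Y),
\end{equation}
and in particular $m\,\E B^2=1$. Thus $T+Y$, which is uniform between $W'$ and $W$, has the $W$-zero-biased law under the weight $mB^2$.

Our bounds involve the three quantities
\[
\ell=\frac m2\,\E|B|^3,\qquad \kappa=2m\,\E B^2Y=m\,\E B^2(S+S'),\qquad \lambda=m\,\E B^2|Y|.
\]
The following moment inequality is proved in the Appendix.

\begin{lem}\label{moment}
For every array satisfying \eqref{norm},
\[
\kappa=\frac1{n-1}\sum_{i,k}a_{ik}^3\qquad\text{and}\qquad \ell+\frac{|\kappa|}{3}\le\frac{2n}{n-1}\,L .
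\]
\end{lem}

We can now state our principal theorem.

\begin{thm}\label{main}
For every $n\ge2$ and every array satisfying \eqref{norm},
\begin{equation}\label{upper}
\dK(W,Z)\le\sqrt{\frac2\pi}\,L+CL^{5/4}\qquad\text{and}\qquad \dW(W,Z)\le L+CL^{5/4}.
\end{equation}
For every $n\equiv2\pmod4$, there is such an array with $L<n^{-1/2}$ and
\begin{equation}\label{lower}
\dK(W,Z)\ge\sqrt{\frac2\pi}\,L-L^3\qquad\text{and}\qquad \dW(W,Z)\ge L .
\end{equation}
\end{thm}

The upper bounds come from more precise estimates.

\begin{thm}\label{fine}
For every array satisfying \eqref{norm},
\begin{align}
\dK(W,Z)&\le\frac1{\sqrt{2\pi}}\Big(\ell+\frac{|\kappa|}6\Big)+CL^{5/4},\label{K}\\
\dW(W,Z)&\le\frac\ell2+\frac{|\kappa|}6+CL^{5/4},\label{W1}\\
\dW(W,Z)&\le\lambda+CL^{6/5}.\label{W2}
\end{align}
\end{thm}

H\"older's inequality and \eqref{norm} give $L\ge(n-1)^{3/2}/n^2$, so that
\begin{equation}\label{nL}
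1/n\le8L^2 .
\end{equation}
Therefore \eqref{upper} follows from \eqref{K}, \eqref{W1} and Lemma \ref{moment}.

\begin{cor}\label{srs}
Let $x_1,\dots,x_n$ satisfy $\sum x_k=0$ and $\sum x_k^2=n$, and put $\beta=n^{-1}\sum|x_k|^3$. Let $\sigma W$ be the sum of a sample of size $pn$ drawn without replacement, where $0<p<1$ and $\sigma^2=n^2p(1-p)/(n-1)$. Then
\[
\dK(W,Z)\le\frac{3+\sqrt{9+(1-2p)^2}}{6\sqrt{2\pi}}\,\frac\beta\sigma+C\Big(\frac\beta\sigma\Big)^{5/4},
\qquad
\dW(W,Z)\le\frac{\beta}{2\sigma}+C\Big(\frac\beta\sigma\Big)^{6/5}.
\]
For each limiting value of $p$ in $(0,1)$, both leading constants are optimal as $\beta/\sigma\to0$.
\end{cor}

\begin{cor}\label{indep}
Let $X_1,\dots,X_s$ be independent with zero means and $\sum\E X_i^2=1$, and let $\gamma=\sum\E|X_i|^3<\infty$. Then
\[
\dW(X_1+\dots+X_s,Z)\le\gamma/2+C\gamma^{6/5},
\]
and the constant $1/2$ is optimal as $\gamma\to0$.
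\end{cor}

\section{Bounds on the Kolmogorov distance}

Since $\dK\le1$ and $\dW\le2$, in proving Theorem \ref{fine} we may assume that $L$ is less than a small absolute constant. Then $n$ is large by \eqref{nL}. We first derive an expansion that serves for both distances.

Let $\F$ be the $\sigma$-field generated by $I,J,\tau(I),\tau(J)$. Put $\varepsilon=L^{3/4}$, $M=\max(|S|,|S'|)$, and
\[
\Omega_0=\{M\le\varepsilon\},\qquad
\Omega_1=\Big\{M>\varepsilon,\ \min(|S|,|S'|)\le\frac{|B|}{100}\Big\},\qquad
\ell_0=\frac m2\,\E|B|^3\one_{\Omega_0}.
\]
Define $r_i,c_k\ge0$ by $r_i^3=n^{-1}\sum_k|a_{ik}|^3$ and $c_k^3=n^{-1}\sum_i|a_{ik}|^3$. Since $\E|S|^3\le8L/n$, we have
\begin{equation}\label{basic}
\sum_ir_i^3=\sum_kc_k^3=L,\qquad |B|\le2M,\qquad |Y|\le M,\qquad m\,\E M^3\le4L .
\end{equation}

Let $\G$ consist of the functions on $\mathbb R$ that have total variation at most $2$ or Lipschitz constant at most $2$. Write
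\[
g_v(y)=\E g(y+\sqrt v\,Z),\qquad \bar g=g_1,\qquad \tilde g=g_{\varepsilon^2}.
\]
Differentiating the Gaussian kernel shows that, for $g\in\G$ and $1/2\le v\le2$,
\begin{equation}\label{heat}
|g_v'|+|g_v''|+|g_v'''|\le C,\qquad \partial_vg_v=g_v''/2 .
\end{equation}

If $A$ is a set of rows and $A'$ a set of columns of the same size, let $T_{A,A'}$ be Hoeffding's statistic for the array with these rows and columns deleted. Given $\F$, the variable $T$ has the law of $T_{\{I,J\},\{\tau(I),\tau(J)\}}$. Passing to such subarrays goes back to \cite{Bolthausen}. The proofs of the next three lemmas are in the Appendix.

\begin{lem}\label{minor}
Let $|A|=|A'|\le3$, and let $\mu$ and $v$ be the mean and the variance of $T_{A,A'}$. Then $|\mu|+|v-1|\le CL^{2/3}$ and
\[
\E g(T_{A,A'}+y)=g_v(\mu+y)+O(L)\qquad\text{for all } g\in\G,\ y\in\mathbb R .
\]
\end{lem}

\begin{lem}\label{smooth}
Let $g\in\G$, $\rho=g-\tilde g$ and $\Xi=r_I+r_J+c_{\tau(I)}+c_{\tau(J)}+L$. For all $y\in\mathbb R$,
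\begin{gather}
\E\{\tilde g'(T+y)\mid\F\}=\bar g'(y)+O(L^{1/4}),\label{sa}\\
\E\{\tilde g(T)\mid\F\}=\E\tilde g(W)+O(L^{1/4}\,\Xi),\label{sb}\\
|\E\{\rho(T+y)\mid\F\}|+|\E\rho(W)|\le CL,\qquad \E\rho(W)^2\le C\varepsilon.\label{sc}
\end{gather}
\end{lem}

\begin{lem}\label{var}
If $q$ is $\F$-measurable, then $\Var\{m\,\E(q\mid\tau)\}\le4m\,\E q^2$.
\end{lem}

Suppose that $q$ is $\F$-measurable and $|q|\le B^2\one_{\Omega_0}$. Then $m\,\E q^2\le C\varepsilon L$ by \eqref{basic}. Lemma \ref{var}, \eqref{sc} and the Cauchy--Schwarz inequality give
\begin{equation}\label{cov}
\big|m\,\E q\{\rho(W)-\E\rho(W)\}\big|\le C\varepsilon L^{1/2}=CL^{5/4}.
\end{equation}
We deduce that, for every $g\in\G$,
\begin{equation}\label{flux}
\frac m2\,\E B|B|\one_{\Omega_0}\{g(W)-g(W')\}=\ell_0\,\bar g'(0)+O(L^{5/4}).
\end{equation}
Indeed, on $\Omega_0$ we have $\E\{\tilde g(W)-\tilde g(W')\mid\F\}=B\{\bar g'(0)+O(L^{1/4})\}$ by \eqref{sa} and \eqref{heat}. So $\tilde g$ contributes the right-hand side. The variable $q=B|B|\one_{\Omega_0}$ changes sign under the exchange. Hence $\E q=0$, and $\rho$ contributes $m\,\E q\rho(W)$, which is bounded by \eqref{cov}.

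For a function $\psi$, define
\[
\Theta(\psi)=m\,\E B^2\one_{\Omega_0}\Big\{\frac{\psi(W)+\psi(W')}2-\psi(T+Y)\Big\}.
\]
Averaging the braces over $U$ gives the error of the trapezoidal rule. If $\psi$ is absolutely continuous on an interval $[s,s+b]$ with midpoint $c$, this error is
\begin{equation}\label{trap}
\frac{\psi(s)+\psi(s+b)}2-\frac1b\int_s^{s+b}\psi(x)\,dx=\frac1b\int_s^{s+b}(x-c)\psi'(x)\,dx .
\end{equation}
Its modulus is at most $\delta b/4$ if $\psi'$ stays within $\delta$ of a constant.

\begin{lem}\label{expansion}
Let $h$ be $1$-Lipschitz, or let $h=\one_{(-\infty,z]}$ with $|z|\le1/\varepsilon$. Put
\begin{equation}\label{u}
u(y)=-\int_0^1s\,\bar h''(sy)\,ds,\qquad N(y)=u(y)-u(0)-u'(0)y .
\end{equation}
Then
\begin{equation}\label{exp}
\E h(W)-\E h(Z)=\Theta(h)+\frac\kappa6\,\bar h'''(0)-m\,\E B^2N(Y)\one_{\Omega_1}+O(L^{5/4}).
\end{equation}
\end{lem}

\begin{proof}
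Let $f$ be the bounded solution of the Stein equation for $h$. Put $\psi(w)=wf(w)$ and $g=h-\E h(Z)+\psi$, so that $g=f'$ almost everywhere. We use Lemmas 2.3 and 2.4 of \cite{CGS}. In the indicator case, $\psi$ is increasing with total variation at most $1$. In the Lipschitz case, $|f'|\le1$ and $|f''|\le2$. Thus $g\in\G$ in both cases. By \eqref{zero},
\begin{equation}\label{stein}
\E h(W)-\E h(Z)=\E g(W)-m\,\E B^2g(T+Y).
\end{equation}
Evaluating the Stein equation at $y+Z$ and taking expectations gives $\bar h(y)-\bar h(0)=-y\bar f(y)$. Hence $\bar f(y)=-\int_0^1\bar h'(sy)\,ds$ and $\bar g=u$. We now insert $g=\tilde g+\rho$ in \eqref{stein}.

\emph{The contribution of $\tilde g$.} By \eqref{sa} and \eqref{sb},
\[
\E\{\tilde g(T+Y)\mid\F,U\}=\E\tilde g(W)+u(Y)-u(0)+O\big(L^{1/4}(M+\Xi)\big).
\]
H\"older's inequality and \eqref{basic} give $m\,\E B^2(M+\Xi)\le CL$. Since $u'(0)=-\bar h'''(0)/3$, it follows that
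\[
\E\tilde g(W)-m\,\E B^2\tilde g(T+Y)=\frac\kappa6\,\bar h'''(0)-m\,\E B^2N(Y)+O(L^{5/4}).
\]
Outside $\Omega_1$, either $M\le\varepsilon$ or $M\le101\min(|S|,|S'|)$. As $|N(y)|\le Cy^2$ by \eqref{heat}, we have there
\[
B^2|N(Y)|\le CM^4\le C(\varepsilon M^3+S^2S'^2).
\]
Each entry in $S$ shares a row or a column with each entry in $S'$. Therefore
\[
m\,\E S^2S'^2\le C\Big(\sum_ir_i^4+\sum_kc_k^4\Big)\le CL^{4/3},
\]
and restricting $m\,\E B^2N(Y)$ to $\Omega_1$ changes it by $O(L^{4/3})$.

\emph{The contribution of $\rho$.} By exchangeability,
\begin{align*}
\E\rho(W)-m\,\E B^2\rho(T+Y)={}&m\,\E B^2\one_{\Omega_0^c}\{\E\rho(W)-\rho(T+Y)\}\\
&+m\,\E B^2\one_{\Omega_0}\{\E\rho(W)-\rho(W)\}+\Theta(\rho).
\end{align*}
The first term is $O(L^{5/4})$ by \eqref{sc}, because $m\,\E B^2\one_{\Omega_0^c}\le CL/\varepsilon$. The second is $O(L^{5/4})$ by \eqref{cov}. Also $\Theta(\rho)=\Theta(h)+\Theta(\psi)-\Theta(\tilde g)$.

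\emph{The terms $\Theta(\tilde g)$ and $\Theta(\psi)$.} Apply \eqref{trap} to $y\mapsto\E\{\phi(T+y)\mid\F\}$. This shows that $\Theta(\phi)=O(L^{5/4})$ whenever $\E\{\phi'(T+y)\mid\F\}$ oscillates by $O(L^{1/4})$ on $|y|\le\varepsilon$. For $\phi=\tilde g$ the condition holds by \eqref{sa} and \eqref{heat}.

Now take $\phi=\psi$. In the Lipschitz case, $|\psi''(w)|\le2+2|w|$, and $\E(|T|\mid\F)\le C$ by Lemma \ref{minor}. So the oscillation is $O(\varepsilon)$. In the indicator case, $0\le\psi'(w)\le|w|+1$, and $\psi'$ increases on $(-\infty,z]$ and decreases on $(z,\infty)$. This is shown in \cite[Lemma 3.1 and the lines before it]{CT}, by an argument that does not use the sign of $z$. So $\psi'$ has total variation at most $2(|z|+1)\le4/\varepsilon$. Lemma \ref{minor} then gives
\[
\E\{\psi'(T+y)\mid\F\}=(\psi_v)'(\mu+y)+O(L/\varepsilon).
\]
Since $\psi\in\G$, the oscillation is $O(L^{1/4})$ by \eqref{heat}. This proves \eqref{exp}.
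\end{proof}

On $\Omega_1$, given $\F$, the variable $Y$ is uniform on an interval of length $|B|$ that has an endpoint within $|B|/100$ of the origin. Therefore
\begin{equation}\label{large}
\E\{|N(Y)|\mid\F\}\le\frac1{|B|}\int_0^{|B|}\max_\pm|N(\pm y)|\,dy+\frac{|B|}{100}\sup|N'|\qquad\text{on }\Omega_1 .
\end{equation}

\begin{proof}[Proof of the upper bound \eqref{K}]
If $|z|>1/\varepsilon$, Chebyshev's inequality gives $|\P(W\le z)-\Phi(z)|\le L^{3/2}$. Otherwise we apply Lemma \ref{expansion} with $h=\one_{(-\infty,z]}$, for which $\bar h(y)=\Phi(z-y)$.

Since $h$ is nonincreasing, $h(T+Y)$ lies between $h(W)$ and $h(W')$. Hence
\[
|\Theta(h)|\le\frac m2\,\E B^2\one_{\Omega_0}|h(W)-h(W')|=-\frac m2\,\E B|B|\one_{\Omega_0}\{h(W)-h(W')\}.
\]
This way of removing the absolute value is taken from Shao and Zhang \cite{SZ}. By \eqref{flux},
\[
|\Theta(h)|\le\ell_0\,\varphi(z)+CL^{5/4}.
\]
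Next, $|\bar h'''|\le\sup|\varphi''|=\varphi(0)$. By \eqref{u}, $|u'|\le\varphi(0)/3$ and $|N'|\le2\varphi(0)/3$. The right-hand side of \eqref{large} is thus at most $\frac23\cdot\frac{51}{100}\varphi(0)|B|\le\varphi(0)|B|/2$. As $\Omega_1\subset\Omega_0^c$, we obtain
\[
m\,\E B^2|N(Y)|\one_{\Omega_1}\le\varphi(0)(\ell-\ell_0).
\]
Adding the three terms in \eqref{exp} gives \eqref{K}.
\end{proof}

\begin{proof}[Proof of the first lower bound in \eqref{lower}]
Let $n\equiv2\pmod4$ and $\alpha=\sqrt{n-1}/n$. Put $a_{ik}=\alpha e_ie_k$, where $e_i=1$ for $i\le n/2$ and $e_i=-1$ otherwise. Then \eqref{norm} holds and $L=\alpha(n-1)/n<\alpha<n^{-1/2}$. Moreover,
\[
W=\alpha\big(4\,\#\{i\le n/2:\tau(i)\le n/2\}-n\big)\in2\alpha+4\alpha\mathbb Z .
\]
The distribution function of $W$ is constant on $(-2\alpha,2\alpha)$. Hence
\[
\dK(W,Z)\ge\Phi(2L)-\frac12\ge\varphi(0)\Big(2L-\frac{4L^3}3\Big)\ge\sqrt{\frac2\pi}\,L-L^3 .\qedhere
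\]
\end{proof}

\section{Bounds on the Wasserstein distance}

\begin{proof}[Proof of the upper bound \eqref{W1}]
Let $h$ be $1$-Lipschitz. By \eqref{trap}, $|\Theta(h)|\le\ell_0/2$. We have $|\bar h^{(j+1)}|\le\int|\varphi^{(j)}|$, and
\[
\int|\varphi'|=2\varphi(0)<\frac45,\qquad \int|\varphi''|=4\varphi(1)<1,\qquad \int|\varphi'''|=2\varphi(0)+8\varphi(\sqrt3)<\frac85 .
\]
So \eqref{u} gives $|u|\le2/5$, $|u'|\le1/3$ and $|u''|\le2/5$. Consequently
\[
|N'|\le\frac23,\qquad |N(y)|\le\min\Big\{\frac{y^2}5,\ \frac{|y|}3+\frac45\Big\}.
\]
The integral of this minimum over $[0,b]$ is $b^3/15\le b^2/5$ for $b\le3$. For $b\ge3$ it is
\[
\frac{b^2}6+\frac{4b}5-\frac{21}{10}=\frac{17b^2}{70}-\frac8{105}\Big(b-\frac{21}4\Big)^2 .
\]
Since $\frac{17}{70}+\frac1{150}<\frac14$, it follows from \eqref{large} that
\begin{equation}\label{largeW}
m\,\E B^2|N(Y)|\one_{\Omega_1}\le\frac m4\,\E|B|^3\one_{\Omega_1}\le\frac{\ell-\ell_0}2 .
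\end{equation}
Now \eqref{W1} follows from \eqref{exp} and $|\bar h'''(0)|<1$.
\end{proof}

For \eqref{W2}, and again in the Appendix, we need the function
\[
R(b,w)=\begin{cases}bw^2,&0\le w\le b,\\ b^2(2w-b),&0\le b\le w,\end{cases}
\]
extended evenly in each variable. It is homogeneous of degree $3$. On $[0,\infty)^2$ it is nondecreasing in each variable and convex in $w$. Its tangent lines give
\begin{equation}\label{tangent}
R(b,w)\ge bx(2w-x)\qquad\text{for } 0\le x\le b,\ w\ge0 .
\end{equation}
Checking the cases $xy\ge0$ and $xy\le0$ separately, one finds
\begin{equation}\label{Rid}
|x-y|^3+R(x-y,x+y)=2(x-y)(x|x|-y|y|).
\end{equation}
In particular,
\begin{equation}\label{lam}
\lambda=\frac m2\,\E B(S|S|-S'|S'|)=\frac m4\,\E\{|B|^3+R(B,S+S')\}.
\end{equation}

\begin{proof}[Proof of the upper bound \eqref{W2}]
Let $h$ be $1$-Lipschitz and put $t=\bar h'''(0)=\E h'(Z)(Z^2-1)$, so that $|t|<1$. We first show that the bound on $\Theta(h)$ improves when $t\ne0$. Put
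\[
K=L^{-1/20},\qquad \chi(w)=\frac t2\big(\min\{w^2,K\}-1\big),\qquad \phi(w)=\int_0^wh'(x)\chi(x)\,dx .
\]
Then $|\chi|\le K$ and $|\chi'|\le K$, so $\phi/K$ and $\chi^2/K^2$ belong to $\G$. Both $\bar\phi'(0)=\E h'(Z)\chi(Z)$ and $\E\chi(Z)^2$ equal $t^2/2+O(L)$.

In the notation of \eqref{trap}, for every real $\theta$,
\[
\frac1b\int(x-c)h'(x)\,dx\le\frac1b\int\Big|x-c+\frac{\theta b}2\Big|\,dx-\frac\theta2\int h'\le\frac b4(1+\theta^2)-\frac\theta2\int h'.
\]
We use this on the interval between $W'$ and $W$, with $\theta=\chi(W)$. On $\Omega_0$, the function $\chi$ differs from $\theta$ by at most $2K\varepsilon$ on that interval. Hence
\[
\Theta(h)\le\frac m4\,\E|B|^3\one_{\Omega_0}\{1+\chi(W)^2\}-\frac m2\,\E B|B|\one_{\Omega_0}\{\phi(W)-\phi(W')\}+CK\varepsilon L .
\]
By Lemma \ref{minor} and \eqref{heat}, $\E\{\chi(W)^2\mid\F\}=t^2/2+O(K^2L^{2/3})$ on $\Omega_0$. Applying \eqref{flux} to $\phi/K$, we get
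\[
\Theta(h)\le\frac{\ell_0}2\Big(1-\frac{t^2}2\Big)+CL^{6/5}.
\]
Write $b=|B|$ and $w=|S+S'|$. The last bound, \eqref{exp} and \eqref{largeW} yield
\[
\E h(W)-\E h(Z)\le\frac m4\,\E\Big\{b^3-\frac{t^2}2\,b^3\one_{\Omega_1^c}+\frac{2|t|}3\,b^2w\Big\}+CL^{6/5}.
\]
The expression in braces is at most $b^3+R(b,w)$. Outside $\Omega_1$ this follows from \eqref{tangent} with $x=|t|b/3$. On $\Omega_1$ we have $w\ge0.98\,b$, and it follows from \eqref{tangent} with $x=b$. By \eqref{lam}, this proves \eqref{W2}.
\end{proof}

\begin{proof}[Proof of the second lower bound in \eqref{lower}]
Take the array used for the first lower bound. As in \cite{ML,CT}, we test against a sawtooth function, namely the distance from $w$ to $2\alpha+4\alpha\mathbb Z$:
\begin{equation}\label{saw}
h(w)=\alpha+\frac{8\alpha}{\pi^2}\sum_{j\ge1\text{ odd}}\frac1{j^2}\cos\frac{\pi jw}{2\alpha}.
\end{equation}
Then $\E h(W)=0$, while $\E h(Z)\ge\alpha>L$ because $\E\cos(sZ)>0$ for all $s$.
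\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{moment}]
If $X$ and $X'$ are i.i.d.\ with mean zero, then \eqref{Rid} gives
\begin{equation}\label{single}
4\,\E|X|^3=\E|X-X'|^3+\E R(X-X',X+X').
\end{equation}
Let $I_1,I_2,K_1,K_2$ be independent uniform indices, and put $\xi_{rs}=a_{I_rK_s}$ and $\xi=\xi_{11}$. For $r=1,2$ define
\[
d_r=\xi_{r1}-\xi_{r2},\qquad t_r=\xi_{r1}+\xi_{r2},\qquad d_r'=\xi_{1r}-\xi_{2r},\qquad t_r'=\xi_{1r}+\xi_{2r},
\]
and let
\[
b=|d_1-d_2|=|d_1'-d_2'|,\qquad x=|d_1+d_2|=|t_1'-t_2'|,\qquad y=|d_1'+d_2'|=|t_1-t_2|.
\]
Given $I_1$, the variables $\xi_{11}$ and $\xi_{12}$ are i.i.d.\ with mean zero. Given $K_1,K_2$, so are the vectors $(d_1,t_1)$ and $(d_2,t_2)$. Hence $\E d_1^2t_1=2\,\E\xi^3$ and
\begin{equation}\label{third}
\E b^2(t_1+t_2)=\E(d_1^2-d_2^2)(t_1-t_2)=4\,\E\xi^3 .
\end{equation}
Since $b=0$ when $I_1=I_2$ or $K_1=K_2$, we obtain
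\begin{equation}\label{conv}
\ell=\frac{n^2}{8(n-1)}\,\E b^3,\qquad \kappa=\frac{n^2}{n-1}\,\E\xi^3,\qquad L=n\,\E|\xi|^3 .
\end{equation}
This proves the formula for $\kappa$, and reduces the inequality to
\begin{equation}\label{goal}
\tfrac83\,|\E\xi^3|\le16\,\E|\xi|^3-\E b^3 .
\end{equation}

Applying \eqref{single} to $(\xi_{11},\xi_{12})$ and then to $(d_1,d_2)$, we find
\[
16\,\E|\xi|^3-\E b^3=\E R(b,x)+4\,\E R(d_1,t_1).
\]
Averaging this identity with the one for the transposed array shows that the right-hand side of \eqref{goal} equals $\E\Lambda$, where
\[
\Lambda=\frac{R(b,x)+R(b,y)}2+\sum_{r=1}^2R(d_r,t_r)+\sum_{r=1}^2R(d_r',t_r').
\]
By \eqref{third}, $4|\E\xi^3|\le\E(bxy)$. So it is enough to prove that $\Lambda\ge\frac23bxy$ pointwise. By symmetry, we may assume that $x\le y$.

\emph{Case 1}: $x\le b$. By \eqref{tangent}, $R(b,x)+R(b,y)\ge bx^2+bx(2y-x)=2bxy$. Thus $\Lambda\ge bxy$.

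\emph{Case 2}: $b<x\le y$. The first term of $\Lambda$ is $b^2(x+y-b)\ge b^2y$. We have $|d_r|\ge(x-b)/2$ and $|t_1|+|t_2|\ge y$. Monotonicity, convexity and homogeneity of $R$ give
\[
\sum_rR(d_r,t_r)\ge\tfrac14R(x-b,y)=\tfrac14(x-b)^2(2y-x+b)\ge\tfrac14(x-b)^2(y+b).
\]
In the same way,
\[
\sum_rR(d_r',t_r')\ge\tfrac14R(y-b,x)\ge\tfrac14R(y-b,x-b)=\tfrac14(x-b)^2(y-b).
\]
Therefore
\[
\Lambda\ge y\big(\tfrac32b^2+\tfrac12x^2-bx\big)\ge(\sqrt3-1)\,bxy\ge\tfrac23\,bxy .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{minor}]
Since $|a_{ik}|\le(nL)^{1/3}$, \eqref{nL} gives
\begin{equation}\label{max}
\max_{i,k}|a_{ik}|/n\le4L^{5/3}.
\end{equation}
Let $n'=n-|A|$. By \eqref{norm}, $\mu=\sum_{i\in A,k\in A'}a_{ik}/n'=O(L^{5/3})$. Let $\alpha_i$ and $\beta_k$ be the row and column means of the remaining array. Its doubly centered version is $\hat a_{ik}=a_{ik}-\alpha_i-\beta_k+\mu/n'$. With sums over $i\notin A$ and $k\notin A'$,
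\[
(n'-1)v=\sum\hat a_{ik}^2=\sum a_{ik}^2-n'\sum\alpha_i^2-n'\sum\beta_k^2+\mu^2 .
\]
The squares of the deleted entries add up to at most $6nL^{2/3}$. Since $n'\alpha_i=-\sum_{k\in A'}a_{ik}$, we have $n'\sum\alpha_i^2\le3(n-1)/n'\le C$, and likewise for the $\beta_k$. Thus $v=1+O(L^{2/3})$.

Minkowski's and Jensen's inequalities give $\sum|\hat a_{ik}|^3\le64\,nL$. By Lemma \ref{known}, applied to $\hat a/\sqrt v$, both distances between $T_{A,A'}$ and $\mu+\sqrt v\,Z$ are $O(L)$. This gives the assertion for both types of functions in $\G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
The function $\varepsilon\tilde g'(x)=\E Zg(x+\varepsilon Z)$ belongs to $\G$. For $|A|=|A'|\le3$, Lemma \ref{minor} and \eqref{heat} therefore give
\begin{equation}\label{aa}
\E\tilde g'(T_{A,A'}+y)=g_{v+\varepsilon^2}'(\mu+y)+O(L/\varepsilon)=\bar g'(y)+O(L^{1/4}).
\end{equation}
This contains \eqref{sa}. Since $\rho/2\in\G$, we also have
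\[
\E\rho(T_{A,A'}+y)=(g_v-g_{v+\varepsilon^2})(\mu+y)+O(L)=O(L),
\]
which is the first half of \eqref{sc}. If $g$ is $2$-Lipschitz, then $|\rho|\le2\varepsilon$. If $g$ has total variation at most $2$, then $|\rho|\le2$, $\int|\rho|\le2\varepsilon$ and $|\rho|/2\in\G$, so that $\E\rho(W)^2\le2\,\E|\rho(Z)|+CL\le C\varepsilon$. This proves the second half.

We turn to \eqref{sb}. Write $G(A,A')=\E\tilde g(T_{A,A'})$, and $A+i$ for $A\cup\{i\}$. By \eqref{aa} and \eqref{heat},
\[
\E\tilde g(T_{A,A'}+y)=G(A,A')+\bar g'(0)y+O(L^{1/4}|y|+y^2).
\]
Let $|A|=|A'|\le2$ and $i\notin A$. The average of $a_{il}$ over $l\notin A'$ is $O(L^{5/3})$ by \eqref{norm} and \eqref{max}. The averages of $|a_{il}|$ and $a_{il}^2$ are at most $Cr_i$ and $Cr_i^2\le CL^{1/3}r_i$. Conditioning on the column matched with row $i$, we obtain
\begin{equation}\label{row}
G(A,A')=\ave_{l\notin A'}G(A+i,A'+l)+O\big(L^{1/4}(r_i+L)\big).
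\end{equation}
Similarly, for $k\notin A'$,
\begin{equation}\label{col}
G(A,A')=\ave_{j\notin A}G(A+j,A'+k)+O\big(L^{1/4}(c_k+L)\big).
\end{equation}
Now let $|A|=|A'|\le1$, let $i\notin A$, and let $k,l\notin A'$ be distinct. Use \eqref{col} to expand $G(A+i,A'+k)$ along column $l$, and $G(A+i,A'+l)$ along column $k$. The two averages coincide, so these two values of $G$ differ by $O(L^{1/4}(c_k+c_l+L))$. The average of $c_l$ is at most $C(L/n)^{1/3}\le CL$. Hence \eqref{row} gives
\[
G(A+i,A'+k)=G(A,A')+O\big(L^{1/4}(r_i+c_k+L)\big).
\]
Two applications, starting from $A=A'=\emptyset$, prove \eqref{sb}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{var}]
By Diaconis and Shahshahani \cite{DS}, the chain $\tau\mapsto\tau'$ has spectral gap $2/(n-1)$. Equivalently, $\Var Q(\tau)\le m\,\E\{Q(\tau)-Q(\tau')\}^2$ for every function $Q$. Take
\[
Q(\tau)=m\,\E(q\mid\tau)=\frac1{4n}\sum_{i\ne j}q_{ij}(\tau),
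\]
where $q_{ij}(\tau)$ depends on $\tau$ only through $\tau(i)$ and $\tau(j)$. Put $Q_i=(4n)^{-1}\sum_{j\ne i}(|q_{ij}|+|q_{ji}|)$. Then
\[
|Q(\tau)-Q(\tau')|\le Q_I(\tau)+Q_J(\tau)+Q_I(\tau')+Q_J(\tau').
\]
The four terms have the same law, and $\E Q_I(\tau)^2\le\E q^2/4$ by the Cauchy--Schwarz inequality. So $\E\{Q(\tau)-Q(\tau')\}^2\le4\,\E q^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{srs}]
Take $a_{ik}=\{\one(i\le pn)-p\}x_k/\sigma$. Let $X,X'$ be independent draws from the population. By \eqref{conv},
\[
L\le\frac\beta\sigma,\qquad \ell=\frac{\E|X-X'|^3}{4\sigma},\qquad \kappa=\frac{(1-2p)\,\E X^3}{\sigma}.
\]
In the same way, \eqref{lam}, the monotonicity of $R$ and \eqref{single} give
\[
\lambda=\frac1{8\sigma}\,\E\big\{|X-X'|^3+R\big(X-X',(1-2p)(X+X')\big)\big\}\le\frac\beta{2\sigma}.
\]
The Wasserstein bound follows from \eqref{W2}.

For the Kolmogorov bound we need two moment inequalities, of the kind used in \cite{Esseen,Shevtsova}:
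\begin{equation}\label{two}
\E|X-X'|^3\le2\beta+2\,\E|X|,\qquad (\E|X|)^2+(\E X^3)^2\le\beta^2 .
\end{equation}
The first follows from $|X-X'|^3\le(X-X')^2(|X|+|X'|)$. For the second, put $e=\E X_+=\E X_-$ and $v_\pm=\E X_\pm^2$. By the Cauchy--Schwarz inequality, $e^2/v_++e^2/v_-\le1$, that is, $e^2\le v_+v_-$. Also $\E X_\pm^3\ge v_\pm^2/e$. Hence $\beta^2-(\E X^3)^2=4\,\E X_+^3\,\E X_-^3\ge4e^2$. From \eqref{two},
\begin{equation}\label{cs}
\sigma(6\ell+|\kappa|)\le3\beta+3\,\E|X|+|1-2p|\,|\E X^3|\le\big(3+\sqrt{9+(1-2p)^2}\big)\beta ,
\end{equation}
and \eqref{K} gives the stated bound.

Two-point laws give equality in \eqref{two}. Those with $|\E X^3|/\E|X|=|1-2p|/3$ give equality in \eqref{cs}. Let $n\to\infty$ along two-valued populations approaching such a law. Then $W$ lies on a lattice whose span $d$ is of order $n^{-1/2}$, and $|B|\in\{0,d\}$, so $\ell=d/2$. The event $\Omega_1$ is empty for large $n$. Let $z$ be the midpoint of a lattice cell containing $0$. Then $\Theta(\one_{(-\infty,z]})=0$, and \eqref{exp} gives
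\[
\P(W\le z)-\Phi(z)=\kappa\,\varphi(0)/6+o(n^{-1/2}).
\]
The distribution function of $W$ is constant inside that cell. Therefore $\dK(W,Z)\ge\varphi(0)(\ell+|\kappa|/6)-o(n^{-1/2})$, and the first constant is optimal.

For the second constant, take $x_k=\pm1$. Then $W$ lies on a lattice of span $2/\sigma$, and a translate of \eqref{saw} with $\alpha=1/(2\sigma)$ gives $\dW(W,Z)\ge(1-o(1))/(2\sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
By approximation, we may assume that each $X_i$ takes finitely many values, with rational probabilities. Let $n>s$ be a multiple of their denominators. Let $(x_{ik})$ be an $n\times n$ array whose $i$th row has the law of $X_i$ as its empirical distribution for $i\le s$, and is zero for $i>s$. Put $a_{ik}=\theta_n(x_{ik}-n^{-1}\sum_jx_{jk})$, where $\theta_n>0$ is chosen so that \eqref{norm} holds.

As $n\to\infty$, we have $\theta_n\to1$ and $L\to\gamma$, and $W=\theta_n\sum_{i\le s}x_{i\tau(i)}$ converges to $X_1+\dots+X_s$ in $\dW$. Moreover, $B=0$ if $I,J>s$, and $\P(I,J\le s)$ is of order $n^{-2}$. If one of $I,J$ equals $i\le s$ and the other exceeds $s$, then $(S,S')$ converges in law to a pair $(X_i,X_i')$ of independent copies. This event has probability $(2+o(1))/n$. By \eqref{lam},
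\[
\lambda\to\frac14\sum_{i\le s}\E(X_i-X_i')(X_i|X_i|-X_i'|X_i'|)=\frac\gamma2 .
\]
The bound now follows from \eqref{W2}. For optimality, take $X_i=\pm s^{-1/2}$ and a translate of \eqref{saw} with $\alpha=1/(2\sqrt s)$.
\end{proof}

\end{document}
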